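\documentclass[a4paper,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\DT}{\Delta^{\rm TM}_{\rm sat}}
\newcommand{\DN}{\Delta^{\rm NVN}_{\rm sat}}
\begin{document}
\begin{frontmatter}
\title{The Onset Law for Damage in the Random Tent Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mean distance between two orbits of a randomly perturbed map is called the \textit{damage}. Biswas and Seth observed numerically that it saturates for the tent map with random slopes, and asked for analytic results. We determine exactly when it saturates, and we compute it near the onset of chaos. If the slopes lie within $\eps$ of $1$ and are shared by the two orbits, the saturation value is $\lambda h^2/(\overline r-1)$, with relative error $O(\eps)$. Here $\lambda>0$ is the Lyapunov exponent, $\overline r$ is the mean slope, and $h$ is the mean ladder height of the logarithms of the slopes. All higher moments are found too. When no slope is below $1$, the distance is asymptotically exponential with mean $\lambda^2$, and the growth of the damage in time follows an explicit curve.
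\end{abstract}
\end{frontmatter}

\section{Introduction}

The tent map with slope $r\in[0,2]$ is the recursion
\begin{equation}
x_{n+1}=T_r(x_n)=r\,\tau(x_n),\qquad \tau(x)=\min(x,1-x),
\end{equation}
on $[0,1]$. For $r<1$ every orbit tends to $0$. For $r>1$ the map is chaotic and has the unstable fixed point $r/(1+r)$. For $1<r\le\sqrt2$, typical orbits end up alternating between the two sides of this point.

A fluctuating environment is modelled by drawing a new slope at every step from a distribution on $[q_1,q_2]$. Khaleque and Sen \cite{KS} simulated the logistic map under such a perturbation. Biswas and Seth \cite{BS} simulated the tent map, with uniform and triangular distributions and $q_1\ge1$. They found that the iterates fill a range set by $q_1$ and $q_2$, and that the damage saturates at a value independent of the initial conditions. They left an analytic treatment open.

Rigorous work on random maps that expand on average gives invariant densities \cite{Pel} and, under a covering hypothesis, decay of correlations \cite{Buz}. Some piecewise linear examples have exactly solvable one-orbit densities \cite{GBM}. The separation of two orbits near a transition to chaos was studied in \cite{YOC,Pik}. The closest rigorous results are those of Homburg and Kalle \cite{HK}, for affine systems that preserve Lebesgue measure, and of Goverse, Homburg and Lamb \cite{GHL}, for random circle maps. These works do not give the damage of the random tent map.

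In this paper we allow the whole range $0\le q_1<q_2\le2$. Theorem~\ref{t1} says when the observations of \cite{BS} hold and when they fail. Theorems~\ref{t2} and~\ref{t3}, the main results, give the value of the damage and its growth in time. Their proofs connect the tent map with the reflected random walk $w\mapsto|\xi-w|$. The stationary law of that walk, its synchronization, and its reduction to ladder epochs are known \cite{Fel,Leg,Abr,PW}. Its orbits merge under common noise, so it predicts zero damage at first order. The damage comes from a balance between stretching and folding at the next order.

\section{How do we measure the damage?}

Let $r_1,r_2,\dots$ be independent copies of a slope $r\in[0,2]$, and put $x_n=T_{r_n}(x_{n-1})$. We assume throughout that $r$ has a density $g$ whose total variation $\TV(g)$ on $\mathbb R$ is finite. The endpoints of its support are $q_1<q_2$, and the support need not be an interval. Write
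\[
\overline r=\E r,\qquad \lambda=\E\log r,\qquad R_n=r_1\cdots r_n .
\]

The damage is $\Delta_n=\E|x_n-x_n'|$, where the second orbit $x_n'$ is produced in one of the two ways used in \cite{BS}. In the `Traditional Method' (TM) it has the same slopes and a different starting point. In the `Nature vs Nurture' (NVN) method it has the same starting point and independent slopes. Starting points lie in $(0,1)$. A TM pair with $\tau(x_0)=\tau(x_0')$ merges at once, so we take TM pairs in
\[
X=\{(x,x')\in(0,1)^2:\tau(x)\ne\tau(x')\}.
\]
The pair stays in $X$ almost surely. Its transition kernel is denoted by $P$. The total variation distance $\|\cdot\|$ between laws is normalized to be at most $1$.

For $\lambda>0$ we also need the first ladder epoch and the mean ladder height,
\[
\sigma=\min\{n\ge1:R_n>1\},\qquad h=\E\log R_\sigma .
\]
Classical fluctuation theory \cite[Ch.~XII]{Fel} gives
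\begin{equation}\label{h}
h=\lambda\,\E\sigma=\lambda\exp\sum_{n\ge1}\frac{\Pp(R_n\le1)}n<\infty .
\end{equation}
In particular $h=\lambda$ when $q_1\ge1$.

We call the noise \emph{$(\eps,M)$-weak} if
\[
\lambda>0,\qquad [q_1,q_2]\subset[1-\eps,1+\eps],\qquad \TV(g)\le M/\eps .
\]
The uniform and triangular distributions on $[1,1+\eps]$ qualify with $M=2$ and $M=4$. In statements about weak noise, $\eps$ is sufficiently small, and all constants depend only on $M$ and on the order $p$ of the moment considered. The exponent $\lambda$ may be arbitrarily small compared with $\eps$.

\section{Analytical Results}

\subsection{General Results}

Put
\[
\Gamma=q_1(2-q_2)(q_1q_2-1)-2(q_2-1).
\]
Note that $\Gamma<0$ whenever $q_1\le1<q_2$.

\begin{theorem}\label{t1}
\begin{enumerate}
\item[(a)] If $\lambda\le0$, the damage tends to $0$ in both methods.
\item[(b)] If $\lambda>0$ and $\Gamma<0$, then $P$ has a unique stationary law $\Pi$ on $X$, and $\|P^n(z,\cdot)-\Pi\|\to0$ exponentially for every $z\in X$. The two damages therefore converge to positive limits $\DT$ and $\DN$ that do not depend on the initial conditions. The support of the marginal $\nu$ of $\Pi$ has the endpoints
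\[
x_{\max}=\frac{q_2}2,\qquad
x_{\min}=\begin{cases}q_1(1-q_2/2),&q_1\ge1,\\ 0,&q_1<1.\end{cases}
\]
\item[(c)] If $\lambda>0$ and $\Gamma\ge0$, there is an interval around $1/2$ such that, for orbits started in it, the damage converges in neither method.
\end{enumerate}
\end{theorem}

The ranges $[1,q_2]$ and $[1.5,2]$ used in \cite{BS} fall under (b). The range $[1.2,1.21]$ falls under (c), so saturation can fail even when every slope exceeds $1$.

\begin{theorem}\label{t2}
For $(\eps,M)$-weak noise we have $\Gamma<0$, and for every integer $p\ge1$,
\begin{equation}\label{main}
\E_\Pi|x-x'|^p=p!\,h^{2p}\,\frac{p\lambda}{\E r^p-1}\,\bigl(1+O(\eps)\bigr).
\end{equation}
In particular,
\[
\DT=\frac{\lambda h^2}{\overline r-1}\,\bigl(1+O(\eps)\bigr).
\]
\end{theorem}

This one formula contains both a quadratic and a linear onset.

\begin{corollary}\label{c1}
\begin{enumerate}
\item[(a)] For $(\eps,M)$-weak noise with $q_1\ge1$, we have $\DT=\lambda^2(1+O(\eps))$. Under $\Pi$, the ratio $|x-x'|/\lambda^2$ converges in law to a standard exponential variable as $\eps\to0$.
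\item[(b)] Let $r=\overline r+\eps\zeta/2$, where $\zeta\in[-1,1]$ has a fixed symmetric density of bounded variation. If $\eps\to0$ with $0<\lambda=o(\eps)$, then
\[
\DT\sim\frac{\lambda\Var r}{2\lambda+\Var r}.
\]
Thus $\DT\sim\lambda$ for $\lambda\ll\eps^2$, and $\DT\sim\frac12\Var r$ for $\eps^2\ll\lambda\ll\eps$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a), $h=\lambda$ and $\E r^p-1=p\lambda(1+O(\eps))$, so the method of moments applies.

In (b), the walk $\eps^{-1}\log R_n$ converges pathwise to the walk with steps $\zeta/2$. The limit walk almost surely becomes positive and never returns exactly to $0$. So the first ladder heights, which are bounded, converge almost surely. By Spitzer's formula \cite[Sec.~XVIII.5]{Fel}, a symmetric continuous step law of variance $s^2$ has mean ladder height $s/\sqrt2$. Hence $h^2\sim\frac12\Var r$. Finally, $\overline r-1=\lambda+\frac12\Var r+o(\eps^2)$.
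\end{proof}

The next theorem describes the rise of the TM damage to its plateau.

\begin{theorem}\label{t3}
Let the noise be $(\eps,M)$-weak with $q_1\ge1$, and put $\Lambda=\lambda(\overline r-1)$. Suppose that $x_0$ and $x_0'$ lie within $\eps/2$ of $1/2$, and that $\delta=|\tau(x_0)-\tau(x_0')|$ satisfies $0<\delta\le M\eps^2$. Then, in the TM method and uniformly in $n\ge1$,
\begin{equation}\label{curve}
\Delta_n=\Lambda\,\frac{1-\exp\bigl(-\delta(e^{\lambda n}-1)/\Lambda\bigr)}{1-e^{-\lambda n}}+O\bigl(\eps^3\log(1/\delta)\bigr).
\end{equation}
\end{theorem}

The main term starts as $\delta e^{\lambda n}$ and levels off at $\Lambda$, which is of order $\eps^2$.

\subsection{Ergodicity of the Pair and the Min-Max Values}

Here we prove Theorem~\ref{t1}. For (a), observe that $x_n\le\frac12\min_{k<n}R_n/R_k$. The right side has the law of $\frac12\min_{1\le j\le n}R_j$, which tends to $0$ when $\lambda\le0$. From now on $\lambda>0$.

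A \emph{word} is a finite composition of maps $T_r$ with $r>0$ in the support of $g$. All intervals have positive length.

\begin{lemma}\label{merge}
If $\Gamma<0$, any two intervals have images under a common word that overlap in an interval.
\end{lemma}

\begin{proof}
In the coordinate $y=2x-1$, the map $T_r$ becomes $S_r(y)=r-1-r|y|$. Let $\beta=q_2>1$, and let $y_*=(\beta-1)/(\beta+1)$ be the positive fixed point of $S_\beta$.

It suffices to show that every interval has an image with $y_*$ in its interior. Indeed, the iterates of such an image under $S_\beta$ contain $[0,2y_*]$ from some time on. The iterates of any other interval contain $0$ in their interior infinitely often, since otherwise their lengths would be unbounded.

\emph{The case $q_1<1$.} The support contains a point $\alpha\in(0,1)$ and an interval $[s_1,s_2]\subset(1,2)$. The intervals $[s_1^n,s_2^n]$ cover a half-line. So from any $x\in(0,1)\setminus\{1/2\}$, many steps with slope $\alpha$, followed by suitable slopes in $[s_1,s_2]$, lead along the left branch exactly to $1/(1+\beta)$. The map $T_\beta$ sends this point to its fixed point $\beta/(1+\beta)$. The resulting word is a local homeomorphism at $x$, as required.

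\emph{The case $q_1\ge1$.} Choose $\alpha\in(1,\beta)$ in the support such that $\Gamma$ remains negative with $\alpha$ in place of $q_1$. We can take $\alpha=q_1$ if $q_1>1$, and $\alpha$ near $1$ otherwise. Let $\iota_r(y)=(r-1-y)/r$ be the inverse of the right branch of $S_r$, and set
\[
y_-=\frac{\alpha\beta-2\beta+1}{\alpha\beta-1},\qquad
y_+=\frac{\alpha\beta-2\alpha+1}{\alpha\beta-1},\qquad
v=-S_\alpha(\beta-1).
\]
Direct substitution gives $y_-<y_+$ and
\begin{equation}\label{alg}
\begin{gathered}
\iota_\beta(y_-)=y_+,\qquad \iota_\alpha(y_+)=y_-,\qquad v=(\alpha\beta-1)y_+>0,\\
\alpha(2-\beta)(\alpha\beta-1)-2(\beta-1)=(\alpha\beta-1)(y_--v).
\end{gathered}
\end{equation}
Our choice of $\alpha$ therefore means that $y_-<v$.

Let $G$ be the set of $y\in(-1,1)$ such that every neighbourhood of $y$ has an image, under a nonempty word, with $y_*$ in its interior. This set is relatively closed and symmetric, and it contains $y_*$. If $y\ne0$ and $S_r(y)\in G$ for some $r$ in the support, then $y\in G$. Call the components of $(-1,1)\setminus G$ \emph{gaps}. The interior of the image of a gap lies in a gap. We must show that there are no gaps.

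Suppose there is one. Intervals that avoid $0$ are stretched by a factor of at least $\alpha$ under $S_\alpha$ and $S_\beta$. Hence some gap contains $0$. This central gap is $(-\gamma,\gamma)$, with $\gamma\in G$ and $0<\gamma\le y_*$. The interior $J=(\beta-1-\beta\gamma,\beta-1)$ of its image under $S_\beta$ lies in a noncentral gap.

Apply $S_\alpha$ or $S_\beta$ to $J$ for as long as one of them keeps it out of the central gap. Lengths grow, so this must stop. After a reflection if necessary, we obtain an interval in $(0,1)$, of length at least $\beta\gamma$, that both maps send into $(-\gamma,\gamma)$. Consequently
\[
\beta^2\le2,\qquad \iota_\beta(\gamma)+\beta\gamma\le\iota_\alpha(-\gamma).
\]
The second inequality gives $\iota_\beta(\gamma)<(\alpha-1)/\alpha$, while $\iota_\beta(\gamma)\ge y_*>0$. Thus $\iota_\alpha\iota_\beta(\gamma)$ is a positive point of $G$, and so it is at least $\gamma$. The map $\iota_\alpha\iota_\beta$ is an increasing contraction with fixed point $y_-$. It follows that $y_-\ge\gamma>0$.

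The interval $[y_-,y_+]\subset(0,1)$ contains $y_*$. Since $1/\alpha+1/\beta\ge1$, it is the union of its images under the contractions $\iota_\alpha$ and $\iota_\beta$. The images of $y_*$ under their compositions are therefore dense in it, and $[y_-,y_+]\subset G$.

Since $\alpha\beta<2$, Eqn.~\eqref{alg} gives $y_-<v<y_+$. So $-v$ is an interior point of $G$. But it is an endpoint of $S_\alpha(J)$, which lies in a gap. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}(b)]
We use Harris' theorem in the following form \cite[Sec.~3]{Hai}. Suppose that $V\ge0$ satisfies $PV\le\theta V+K$ with $\theta<1$. Suppose also that, for some $n$ and some $A>2K/(1-\theta)$, the distance $\|P^n(z_1,\cdot)-P^n(z_2,\cdot)\|$ is bounded away from $1$ on $\{V(z_1)+V(z_2)\le A\}$. Then there is a unique stationary law, it integrates $V$, and it is approached exponentially fast from every point.

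\emph{Drift.} Choose $s\in(0,1)$ with $\theta=\E r^{-s}<1$, and let
\[
V(x,x')=|\tau(x)-\tau(x')|^{-s}+\tau(x)^{-s}+\tau(x')^{-s}.
\]
Its sublevel sets are compact in $X$. We have $\tau(T_rx)\ge\min\{r\tau(x),1-r/2\}$ and
\[
|\tau(T_rx)-\tau(T_rx')|=\min\bigl\{r|\tau(x)-\tau(x')|,\ |1-r(\tau(x)+\tau(x'))|\bigr\}.
\]
Since $g$ is bounded, $\sup_{0\le t\le1}\E|1-rt|^{-s}<\infty$. Hence $PV\le\theta V+K$.

\emph{A density on a rectangle.} Fix $z\in X$ and an open interval $I$, with closure in $(1,2)$, on which $g$ is bounded below by a positive constant. Choose slopes in $I$ such that the pair stays in $X$ and neither orbit hits $1/2$; almost every choice does this. For some $j\ge1$ we have $x_j>1/2$. Put $t=\tau(x_{j-1})$ and $t'=\tau(x'_{j-1})$. Near the chosen slopes, $(x_{j+1},x'_{j+1})$ equals
\[
r_{j+1}\,(1-r_jt,\ 1-r_jt')\qquad\text{or}\qquad r_{j+1}\,(1-r_jt,\ r_jt').
\]
The Jacobian with respect to $(r_j,r_{j+1})$ is $r_{j+1}(t'-t)$ or $-r_{j+1}t'$, and neither vanishes. By the inverse function theorem with parameters, $P^{j+1}(z',\cdot)$ dominates a fixed positive multiple of Lebesgue measure on a fixed rectangle, for all $z'$ near $z$.

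\emph{Overlap.} A word $W$ of length $n$ has slopes of modulus at most $2^n$. It therefore sends Lebesgue measure on an interval $J$ to at least $2^{-n}$ times Lebesgue measure on $W(J)$. Compositions close to $W$ have positive probability, and their images of $J$ still cover any given compact subinterval of the interior of $W(J)$. So a lower bound on $J\times J'$ yields, $n$ steps later, a lower bound on any compact rectangle in the interior of $W(J)\times W(J')$.

Given $z_1,z_2\in X$, we thus obtain rectangles for both at a common time. Apply Lemma~\ref{merge} to their first sides, and then to the images of their second sides. The final rectangles overlap. Hence $\|P^n(z_1',\cdot)-P^n(z_2',\cdot)\|\le1-c$, with $c>0$, for all $(z_1',z_2')$ near $(z_1,z_2)$. This distance does not increase with $n$. By compactness, one $n$ and one $c$ serve for a whole sublevel set, and Harris' theorem applies.

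A single orbit then converges in law to $\nu$, and an NVN pair converges to $\nu\otimes\nu$. Neither $\Pi$ nor $\nu\otimes\nu$ charges the diagonal, so both damages have positive limits.

\emph{The extremes.} The support of $\nu$ is invariant under words, and so it contains an interval. Some iterate of this interval under $T_{q_2}$ contains $1/2$. The support therefore contains $q_2/2$ and $q_1(1-q_2/2)$, and also $0$ if $q_1<1$. No iterate exceeds $q_2/2$. If $q_1\ge1$, the interval $[q_1(1-q_2/2),q_2/2]$ is invariant, so it carries $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}(c)]
Here $1<q_1<q_2<2$. Use \eqref{alg} with $\alpha=q_1$ and $\beta=q_2$, which gives $0<v\le y_-<y_+$. Since $S_r$ increases with $r$, every $S_r$ maps $[-y_-,y_-]$ into $[y_+,\beta-1]$, and maps the latter into $[-v,y_-]\subset[-y_-,y_-]$.

Start both orbits in $[-y_-,y_-]$. At odd times both lie on the right branch, so $\Delta_{n+1}\ge\overline r\Delta_n$ for odd $n$. This is an equality for TM and follows from Jensen's inequality for NVN.

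Moreover $\inf_{n\ge1}\Delta_n>0$. For TM this follows from $\sup_n\E V(x_n,x_n')<\infty$, as the drift bound did not use $\Gamma<0$. For NVN it follows from $\Delta_{n+1}\ge\E\tau(x_n)\inf_t\E|r-t|$ and $\tau(x_n)\ge1-q_2/2$. Since $\overline r>1$, the damage cannot converge.
\end{proof}

\subsection{Removing the Slopes Below One}

For $1\le n<\sigma$ the orbit remains in $[0,1/2]$. Therefore
\begin{equation}\label{ladder}
x_n=R_n\,\tau(x_0),\qquad 1\le n\le\sigma .
\end{equation}
So, observed at successive ladder epochs, the system is \emph{exactly} another random tent map. Its slope is $\tilde r=R_\sigma\in(1,q_2]$, and its Lyapunov exponent is $h$.

\begin{lemma}\label{fact}
Assume $\lambda>0$ and $\Gamma<0$, and let $\tilde\Pi$ be a stationary law on $X$ for the slope $\tilde r$. Then, for $p\ge1$,
\begin{equation}\label{factor}
\frac{1-1/\E r^p}{\lambda}\;\E_\Pi|x-x'|^p=\frac{1-1/\E\tilde r^p}{h}\;\E_{\tilde\Pi}|x-x'|^p .
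\end{equation}
If the noise is $(\eps,M)$-weak, then $\tilde r$ is $(\eps,M')$-weak, where $M'$ depends only on $M$.
\end{lemma}

\begin{proof}
Start the pair $z_n=(x_n,x_n')$ with law $\tilde\Pi$. As $z_\sigma$ and $z_0$ have the same law, every bounded $F$ satisfies
\[
\E\sum_{n<\sigma}F(z_n)=\E\sum_{n=1}^\sigma F(z_n)=\E\sum_{n<\sigma}PF(z_n).
\]
By uniqueness, these sums equal $\E\sigma\cdot\E_\Pi F$.

Let $B=\E\sum_{n=0}^{\sigma-1}R_n^p$, which is at most $\E\sigma$. The quantity $\E\sum_{n=1}^\sigma R_n^p$ equals both $B\,\E r^p$ and $B-1+\E\tilde r^p$. Hence $B=(\E\tilde r^p-1)/(\E r^p-1)$. By \eqref{ladder},
\[
\E_\Pi|x-x'|^p=\frac{B\,\E r^p}{\E\sigma}\,\E_{\tilde\Pi}|\tau(x)-\tau(x')|^p
=\frac{B\,\E r^p}{\E\sigma\;\E\tilde r^p}\,\E_{\tilde\Pi}|x-x'|^p .
\]
With $\E\sigma=h/\lambda$, this is \eqref{factor}.

For the last claim, the density of $\tilde r$ is
\[
\tilde g(t)=\mathbf 1_{t>1}\sum_{n\ge0}\E\bigl[R_n^{-1}g(t/R_n);\ \sigma>n\bigr].
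\]
Only times $n<\sigma$ with $R_n\ge1/(1+\eps)$ contribute. Each contributes at most $2\,\TV(g)$ to the variation, so it suffices to bound their expected number.

The variable $\xi=(r-1)/\eps\in[-1,1]$ has positive mean and a density at most $M/2$. Hence $\E\xi^+\ge\frac12\E|\xi|\ge1/(4M)$, and $\Pp(\xi>c)\ge c$ for $c=1/(8M)$. Put $k=\lceil1/c\rceil$. From any contributing time, $\sigma$ occurs within $k$ steps with probability at least $c^k$. The expected number is therefore at most $kc^{-k}$.
\end{proof}

For weak noise, $g\le M/(2\eps)$ forces $q_2-q_1\ge2\eps/M$. Thus $\Gamma=q_1-q_2+O(\eps^2)<0$. The same holds for $\tilde r$, so $\tilde\Pi$ exists. Also $\E r^p=1+O(\eps)$ and $1-1/\E\tilde r^p=ph(1+O(\eps))$. Lemma~\ref{fact} therefore reduces Theorem~\ref{t2} to the statement
\begin{equation}\label{onesided}
\E_\Pi|x-x'|^p=p!\,\lambda^{2p}(1+O(\eps))\qquad\text{when }q_1\ge1 .
\end{equation}

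\subsection{The Damage in the TM Method}

In this subsection the noise is $(\eps,M)$-weak and $q_1\ge1$. Write $r=1+\eps\xi$. Then $\xi\in[0,1]$ has a right-continuous density $\varphi$ with $\TV(\varphi)\le M$. Its mean $m$ lies in $[1/M,1]$, and $\lambda=\eps m+O(\eps^2)$.

In the coordinate $w=|2x-1|/\eps$, the map becomes
\begin{equation}\label{w}
w\mapsto|\xi-rw|=|\xi(1-\eps w)-w| .
\end{equation}
It preserves $[0,1]$, and we work on this interval. By Theorem~\ref{t1}, $\Pi$ is carried by the pairs with $w,w'\le1$.

At $\eps=0$, Eqn.~\eqref{w} is the reflected random walk, whose kernel we call $Q$. This walk has the stationary law
\[
\pi(dw)=m^{-1}\Pp(\xi>w)\,dw
\]
\cite[Sec.~VI.11]{Fel}, \cite{Abr}. Integration gives
\begin{equation}\label{half}
\int\varphi\,d\pi=\frac1{2m}.
\end{equation}
Through this identity the shape of the density drops out of the final answer.

We need a uniform version of the synchronization proved in \cite{Leg,PW}.

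\begin{lemma}\label{sync}
For two reflected walks with the same steps, $\E|w_n-w_n'|\to0$ uniformly in the starting points and in $\varphi$. Moreover $\|Q^n(w,\cdot)-\pi\|\le C\vartheta^n$, where $C$ and $\vartheta<1$ depend only on $M$.
\end{lemma}

\begin{proof}
Write $\phi_s(w)=|s-w|$. Let $t$ be the maximum of the support of $\xi$, and take $s<t$ in the support, as close to $t$ as we like. Iterates of $\phi_t$ take $[0,1]$ into $[0,t]$. On $[0,t]$ we have $\phi_s\phi_t=\phi_{t-s}$, whose iterates take $[0,t]$ into $[0,t-s]$. Almost surely, some block of steps is close enough to this sequence to shrink $[0,1]$ to length at most $2(t-s)$. All the maps are $1$-Lipschitz, so $\E|w_n-w_n'|$ decreases to $0$.

This expectation is jointly continuous in the starting points and the law of $\xi$. The laws on $[0,1]$ with density at most $M$ form a weakly compact set, so Dini's theorem gives uniformity.

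Finally, $\|Q(w,\cdot)-Q(w',\cdot)\|\le M|w-w'|$. Hence $\|Q^N(w,\cdot)-Q^N(w',\cdot)\|\le1/2$ for some $N=N(M)$ and all $w,w'$, which implies the exponential bound.
\end{proof}

Return to $\eps>0$, and describe the pair by $a=|w-w'|/2$ and $b=(w+w')/2$. Eqn.~\eqref{w} gives the exact recursion
\begin{equation}\label{ab}
\begin{gathered}
a_{n+1}=\min(r_{n+1}a_n,\,u_{n+1}),\qquad b_{n+1}=\max(r_{n+1}a_n,\,u_{n+1}),\\
u_{n+1}=|\xi_{n+1}(1-\eps b_n)-b_n|,\qquad |x_{n+1}-x'_{n+1}|=\eps\,r_{n+1}a_n .
\end{gathered}
\end{equation}
We say that a \emph{fold} occurs when $u_{n+1}<r_{n+1}a_n$.

Let $\omega(b,t)$ be the variation of $\varphi$ on $[b-t,b+t]$. Then $\omega\le M$ and $\int\omega(b,t)\,db\le2Mt$. Given the state $(a,b)$, denote the next state by $(a_+,b_+)$ and the next value of $u_n$ by $u$. Three estimates hold.

\begin{enumerate}
\item[(E1)] The density of $u$ is at most $2M$. So a fold has probability $O(a)$.
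\item[(E2)] The law of $b_+$ is within $O(\eps+a)$ of $Q(b,\cdot)$. Indeed, $b_+=u$ unless there is a fold, and bounded variation puts the law of $(1-\eps b)\xi$ within $O(\eps)$ of that of $\xi$.
\item[(E3)] $\Pp(u\le t)=2t\varphi(b)+O\bigl(t\eps+t\,\omega(b,2\eps+2t)\bigr)$. Indeed, $u\le t$ means that $\xi$ lies in an interval of length $2t/(1-\eps b)$, all of whose points are within $2\eps+2t$ of $b$.
\end{enumerate}

\begin{lemma}\label{mom}
For $p\ge1$, we have $\sup_n\E a_n^p\le C(\eps+a_0)^p$ and $\E_\Pi a^p\le C\eps^p$.
\end{lemma}

\begin{proof}
We first find $N$ and $c>0$ such that, from every initial state,
\begin{equation}\label{hit}
\Pp(u_N\le t)\ge ct,\qquad 0\le t\le1 .
\end{equation}
Fix a small $\eta>0$, and choose $N_2$ with $\sup_w\|Q^{N_2}(w,\cdot)-\pi\|\le\eta$. Since $a_k\le2^ka_0$, repeated use of (E2) puts the law of $b_{N_2}$ within $\eta+C2^{N_2}(\eps+a_0)$ of $\pi$.

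Over $N_1$ steps, an orbit of \eqref{w} differs from the reflected walk by at most $N_1\eps$. So Lemma~\ref{sync} provides $N_1$ with $\E a_{N_1}\le\eta2^{-N_2}$ for all small $\eps$. The law of $b_{N_1+N_2}$ is then within $C\eta$ of $\pi$, where $C$ does not depend on $\eta$.

Put $N=N_1+N_2+1$. By (E1), (E3) and \eqref{half},
\[
\Pp(u_N\le t)\ge t\bigl(1/m-C(\eta+\eps+t)\bigr).
\]
This proves \eqref{hit} for small $t$. Monotonicity extends it to $t\le1$, with a smaller $c$.

Now $a_N\le(1+\eps)^N\min(a_0,u_N)$, and
\[
\E\min(a_0,u_N)^p=a_0^p-\int_0^{a_0}pt^{p-1}\Pp(u_N\le t)\,dt\le a_0^p-\tfrac c2a_0^{p+1}.
\]
By the Markov property and Jensen's inequality, $\mu_n=\E a_n^p$ satisfies
\[
\mu_{n+N}\le(1+C\eps)\mu_n-\tfrac c2\mu_n^{1+1/p}.
\]
In the stationary state this gives $\mu_n\le(C'\eps)^p$. In general it gives $\mu_{n+N}\le\max\{\mu_n,(C'\eps)^p\}$. Together with $a_k\le2^ka_0$, this proves the lemma.
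\end{proof}

The variable $b$ mixes in a bounded number of steps, whereas $a$ changes over about $1/\eps$ steps. We average over $b$ by the standard method of perturbed test functions \cite{Kus}. By Lemma~\ref{sync} and \eqref{half}, the function
\[
\psi=\sum_{j\ge0}Q^j\Bigl(\varphi-\frac1{2m}\Bigr)
\]
is bounded in terms of $M$, and it solves $\psi-Q\psi=\varphi-1/(2m)$. For a test function $f$, define
\[
\Phi_f(a)=\int_0^atf'(t)\,dt,\qquad
\mathcal Lf(a)=\lambda af'(a)-\frac{\Phi_f(a)}m,
\]
\[
\hat f(a,b)=f(a)-2\psi(b)\Phi_f(a).
\]
The operator $\mathcal L$ describes exponential growth at rate $\lambda$, interrupted at rate $a/m$ by a jump to a uniform point of $(0,a)$.

\begin{lemma}\label{avg}
Let $f\in C^2(0,\infty)$ satisfy $|tf'(t)|+|t^2f''(t)|\le C(\eps+t)^p$ for some integer $p\ge0$. Then, for $n\ge1$,
\[
\E\bigl[\hat f(a_{n+1},b_{n+1})-\hat f(a_n,b_n)-\mathcal Lf(a_n)\bigr]=O\bigl(\E(\eps+a_{n-1})^{p+2}\bigr).
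\]
For $n=0$ the left side is $O\bigl(\E(\eps+a_0)^{p+1}\bigr)$.
\end{lemma}

\begin{proof}
Condition on $(a,b)=(a_n,b_n)$, and put $\rho=\eps+a$. By \eqref{ab},
\[
f(a_+)=f(ra)-\int_0^{ra}f'(t)\,\mathbf 1_{u\le t}\,dt .
\]
Taylor expansion in $\log r$ gives $\E f(ra)=f(a)+\lambda af'(a)+O(\eps^2\rho^p)$. Replacing the upper limit $ra$ by $a$ changes the integral by $O(\eps\rho^p)$, and only on the event $u\le2a$, which has probability $O(a)$. Using (E3) for the remaining integral, we obtain
\begin{equation}\label{step1}
\E f(a_+)-f(a)=\lambda af'(a)-2\varphi(b)\Phi_f(a)+O\bigl(\rho^{p+2}+\rho^{p+1}\omega(b,2\rho)\bigr).
\end{equation}

Next, $\Phi_f=O(\rho^{p+1})$ on $(0,2a]$. Without a fold, $\Phi_f(a_+)-\Phi_f(a)=O(\eps\rho^{p+1})$, and a fold has probability $O(\rho)$. So $\E|\Phi_f(a_+)-\Phi_f(a)|=O(\rho^{p+2})$. With (E2), this gives
\begin{equation}\label{step2}
\E[\psi(b_+)\Phi_f(a_+)]-\psi(b)\Phi_f(a)=-\Bigl(\varphi(b)-\frac1{2m}\Bigr)\Phi_f(a)+O(\rho^{p+2}).
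\end{equation}
Subtract twice \eqref{step2} from \eqref{step1}. The terms in $\varphi(b)$ cancel, leaving $\mathcal Lf(a)$ and the error term of \eqref{step1}. As $\omega\le M$, this settles the case $n=0$.

For $n\ge1$, condition on the state at time $n-1$, and put $\rho_-=\eps+a_{n-1}$. Then $\rho\le2\rho_-$. Outside an event of probability $O(\rho_-)$, we have $b_n=u_n$, and $u_n$ has a bounded density. Hence the conditional mean of $\omega(b_n,4\rho_-)$ is $O(\rho_-)$. The error term therefore has conditional mean $O(\rho_-^{p+2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Start the pair with law $\Pi$, and apply Lemmas~\ref{avg} and~\ref{mom}. First take $f=\log t$, which is integrable because $\E_\Pi V<\infty$. Then take $f=t^p/p$. Stationarity gives
\[
\lambda-\frac{\E_\Pi a}m=O(\eps^2),\qquad
\lambda\,\E_\Pi a^p-\frac{\E_\Pi a^{p+1}}{(p+1)m}=O(\eps^{p+2}).
\]
Since $m\lambda$ is of order $\eps$, induction yields $\E_\Pi a^p=p!\,(m\lambda)^p(1+O(\eps))$. By \eqref{ab},
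\[
\E_\Pi|x-x'|^p=\eps^p\,\E r^p\,\E_\Pi a^p .
\]
As $\eps m=\lambda(1+O(\eps))$, this proves \eqref{onesided}, and hence the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Put $\ell=m\lambda\le\eps$. For real $s\ge0$, let
\[
c_s=\frac{e^{\lambda s}-1}\ell,\qquad f_s(a)=e^{\lambda s}\int_0^ae^{-c_st}\,dt .
\]
Then $f_0(a)=a$. We also have $\partial_sf_s=\mathcal Lf_s$: both sides vanish at $a=0$, and both have $a$-derivative $\lambda(1-ae^{\lambda s}/\ell)f_s'(a)$. Since $a_0=\delta/\eps$ and $\Lambda=\eps\ell$, the main term of \eqref{curve} is $\eps f_n(a_0)$.

From $e^{\lambda s}=1+\ell c_s$ we get, uniformly in $s$,
\[
|tf_s'(t)|+|t^2f_s''(t)|\le2(\eps+t).
\]
It follows that $\mathcal Lf_s$ and $t(\mathcal Lf_s)'$ are $O((\eps+t)^2)$. Therefore $\partial_s^2f_s=\mathcal L^2f_s$ and $\partial_s\Phi_{f_s}=\Phi_{\mathcal Lf_s}$ are $O((\eps+t)^3)$. Consequently
\[
\hat f_{j+1}-\hat f_j=\mathcal Lf_j+O((\eps+a)^3),\qquad \hat f_j-f_j=O((\eps+a)^2).
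\]

As $a_0\le M\eps$, Lemma~\ref{mom} gives $\E(\eps+a_i)^p=O(\eps^p)$ for all $i$. By Lemma~\ref{avg} with $p=1$, the quantity $\E\hat f_{n-i}(a_i,b_i)$ changes by $O(\eps^3)$ when $i\ge1$ increases by one. It changes by $O(\eps^2)$ at the step from $i=0$. Summing over $i$, we find
\begin{equation}\label{tele}
\E a_n=\E f_{n-k}(a_k)+O\bigl(\eps^2+(n-k)\eps^3\bigr),\qquad 0\le k\le n .
\end{equation}

Let $L=\lceil4\lambda^{-1}\log(1/\delta)\rceil$. For $n\le L$, take $k=0$ in \eqref{tele}. This gives
\begin{equation}\label{an}
\E a_n=f_n(a_0)+O\bigl(\eps^2\log(1/\delta)\bigr).
\end{equation}

For $n>L$, take $k=n-L$. When $s\ge L$, we have $e^{-\lambda s}\le\delta^4$ and $c_s\ge\delta^{-4}$. Using $e^{-t}\le t^{-1/2}$, we obtain
\[
f_s(a)=\ell\,\frac{1-e^{-c_sa}}{1-e^{-\lambda s}}=\ell+O\bigl(\eps\delta^4+\eps\delta^2a^{-1/2}\bigr).
\]
By \eqref{ab} and (E1), $\E a_{i+1}^{-1/2}\le(1-c\eps)\,\E a_i^{-1/2}+C$. Hence
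\[
\sup_i\E a_i^{-1/2}\le a_0^{-1/2}+C/\eps=O(1/\delta).
\]
So $\E f_L(a_k)$ and $f_n(a_0)$ both equal $\ell+O(\eps\delta)$, and \eqref{an} holds for these $n$ too.

Finally, $\Delta_{n+1}=\eps\overline r\,\E a_n$, with $\E a_n=O(\eps)$ and $f_{n+1}(a_0)-f_n(a_0)=O(\eps^2)$. Thus \eqref{an} implies \eqref{curve}.
\end{proof}

\subsection{The Damage in the NVN Method and the Mean Value}

Biswas and Seth found that the two methods saturate at different values. They also found that the stationary mean $\langle x\rangle$ falls below the guess $\overline r/(1+\overline r)$. Both effects occur for every distribution covered by Theorem~\ref{t1}(b).

\begin{theorem}\label{t4}
If $\lambda>0$ and $\Gamma<0$, then
\[
\DN-\DT\ge\frac{2\langle x\rangle^2\Var r}{\overline r^{\,2}}>0,\qquad
\langle x\rangle<\frac{\overline r}{1+\overline r}.
\]
For $(\eps,M)$-weak noise with $q_1\ge1$,
\[
\DN=\frac\eps2\,\E|Z-Z'|+O(\eps^2),\qquad
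\langle x\rangle=\frac{\overline r}{1+\overline r}-\frac{\Var r}{4(\overline r-1)}+O(\eps^2).
\]
Here $Z$ and $Z'$ are independent copies of $\xi-W$, where $W$ has law $\pi$ and is independent of $\xi$.
\end{theorem}

\begin{proof}
Start a TM pair with law $\nu\otimes\nu$. Given the slopes, $x_n$ and $x_n'$ are independent with a common random distribution function $F_n$. Its mean is the distribution function $F$ of $\nu$. Therefore
\[
\DN-\Delta_n=2\int_0^1\bigl[F(1-F)-\E F_n(1-F_n)\bigr]dt=2\int_0^1\Var F_n(t)\,dt .
\]
By the Cauchy--Schwarz inequality, the last integral is at least
\[
\Var\int_0^1F_n\,dt=\Var\E[x_n\mid r_1,\dots,r_n]\ge\Var\E[x_n\mid r_n]=\frac{\langle x\rangle^2\Var r}{\overline r^{\,2}} .
\]
Letting $n\to\infty$ gives the first inequality.

Next, $\langle x\rangle=\overline r\,\E_\nu\tau(x)$ and $\tau(x)=1-x-(1-2x)^+$. Hence
\[
\langle x\rangle=\frac{\overline r}{1+\overline r}\bigl(1-\E_\nu(1-2x)^+\bigr).
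\]
The correction is positive because $x_{\min}<1/2$.

For weak noise, the kernel of \eqref{w} is within $O(\eps)$ of $Q$, as in (E2). By Lemma~\ref{sync}, its stationary law is within $O(\eps)$ of $\pi$. Since $2x_{n+1}-1=\eps(\xi_{n+1}-r_{n+1}w_n)$, we may replace $(2x-1)/\eps$ by $Z$ in both expectations, at a cost $O(\eps)$. It remains to note that $\E W=\E\xi^2/(2m)$ and $\overline r/(1+\overline r)=\frac12+\eps m/4+O(\eps^2)$.
\end{proof}

As an example, take the uniform distribution on $[1,1+\eps]$. Then $Z$ has density $(1+z)^2$ on $[-1,0]$ and $1-z^2$ on $[0,1]$. Integration gives $\E|Z-Z'|=134/315$, so
\[
\DT=\frac{\eps^2}4+O(\eps^3),\qquad \DN=\frac{67}{315}\,\eps+O(\eps^2).
\]
The symmetric triangular distribution on the same range has the same mean and half the variance. To leading order it therefore has the same TM damage, and its mean $\langle x\rangle$ misses $\overline r/(1+\overline r)$ by half as much.

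\section{Conclusion}

For slope densities of bounded variation, the damage saturates at a positive value, independent of the initial conditions, exactly when $\lambda>0$ and $\Gamma<0$. In that case the Min-Max values depend only on $q_1$ and $q_2$, and the NVN damage exceeds the TM damage.

For weak noise, Eqn.~\eqref{main} gives every moment of the TM distance, uniformly down to $\lambda=0$. For symmetric noise the damage first grows like $\lambda$. Once no slope is below $1$, it is $\lambda^2$ to leading order, whatever the shape of the distribution, and its rise follows Eqn.~\eqref{curve}.

The identity \eqref{factor} is exact, but the explicit values are asymptotic in $\eps$. We have no closed form for a wide range such as $[1,2]$. Slope distributions with atoms also remain open. If $\xi$ is supported on a lattice, the reflected walk no longer synchronizes, and the argument of Section~3.4 does not apply.

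\end{document}
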